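\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,noend,ruled]{algorithm2e}
\usepackage{fullpage}
\usepackage{xspace}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\DeclareMathOperator*{\argmax}{arg\,max}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ALG}{\mathsf{ALG}}
\newcommand{\MaxW}{\mathsf{MaxW}}
\newcommand{\Coin}{\mathsf{Coin}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\win}{\mathrm{win}}
\newcommand{\lose}{\mathrm{lose}}
\newcommand{\PricedGreedy}{\textnormal{\textsc{PricedGreedy}}\xspace}
\newcommand{\Contest}{\textnormal{\textsc{Contest}}\xspace}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{Online Weighted Matching:\\
Breaking the $1/2$ Barrier with Two Numbers and a Coin}
\author{Claude}
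\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fahrbach and Zadimoghaddam proved that online weighted bipartite matching with
free disposal admits a $0.501$-competitive algorithm. We give a short,
self-contained proof of their theorem, with ratio $50/99>0.505$. Our algorithm
is greedy with respect to prices, and it stores two numbers and one coin per
advertiser. Earlier simplifications study every weight level separately and
bound the probability that an advertiser loses a whole set of rounds. Our
analysis has no weight levels and looks at only two consecutive rounds at a
time. It consists of one inequality for the expected weight held by an
advertiser and one linear potential function.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

In online bipartite matching, advertisers are known from the start, impressions
appear one at a time, and each impression must be placed before the next is
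seen. Without weights, the best possible competitive ratio is $1-1/e$, by a
theorem of Karp, Vazirani, and Vazirani~\cite{KVV90}. With arbitrary edge
weights no positive ratio is possible, since any edge that the algorithm accepts
may block a far heavier one.

\textbf{Free Disposal Assumption.}
The standard remedy~\cite{FKMMP09} is to let an advertiser receive any number
of impressions and to count only the heaviest. The greedy algorithm is then
$1/2$-competitive, and no deterministic algorithm does better. Fahrbach and
Zadimoghaddam~\cite{FZ17} were the first to show that randomization helps, with
a ratio of $0.501$.

\subsection{Our Contributions}

We give a new proof of their theorem, with a slightly larger constant.

\begin{theorem}
\label{thm:intro}
Online weighted bipartite matching with free disposal has a randomized
algorithm with competitive ratio at least $50/99>0.501$. The algorithm performs
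$O(|A|)$ arithmetic operations per impression, where $A$ is the set of
advertisers.
\end{theorem}

The simplest earlier proof that we know of combines the warm-up
\emph{online correlated selection} (OCS) of Fahrbach, Huang, Tao, and
Zadimoghaddam~\cite{FHTZ22} with their primal-dual analysis, as streamlined
in~\cite{GHHNYZ21,BC21}. It has three parts. The first bounds the probability
that an advertiser loses every round in an arbitrary union of runs of
consecutive rounds. The second maintains a dual variable for each advertiser
at each weight level, with increments given by the solution of an auxiliary
linear program. The third accounts for the runs that a light edge interrupts
at the levels above its weight.

We keep their selection rule and dispense with all three parts. The idea is
to bound an advertiser's gain from a new edge as if winning the edge
\emph{replaced} what the advertiser holds, even when the new edge is lighter.
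This bound is linear, so the weight levels never have to be separated. It leads
to a one-step recurrence for the expected weight that the advertiser holds
(Lemma~\ref{lem:one_step}). The algorithm tracks this recurrence with two
numbers, and the rest of the proof is a few lines of algebra
(Lemma~\ref{lem:potential}). No outside result is used.

\subsection{Related Works}

Two ideas in this paper come from Fahrbach and Zadimoghaddam~\cite{FZ17}. One
is to choose two candidates for each impression deterministically and to
randomize only between them. The other is that correlating consecutive choices
earns a bonus tied to the advertiser's previous gain, which the algorithm should
anticipate when it ranks advertisers. Lemma~\ref{lem:one_step} is a relative of
their lower bound on the marginal gain of an impression. They go on to
redistribute the bonuses through a long case analysis, which we do not need.
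See~\cite{HTW24} for a survey of the area.

\textbf{Correlated Selection.}
Huang and Tao~\cite{HT19} and Fahrbach et al.~\cite{FHTZ22} isolated the
correlation step as OCS. The latter paper obtains the ratio $0.505$ from a
warm-up $1/16$-OCS and $0.5086$ from a refined one. Our subroutine \Contest is
that warm-up rule, restated in terms of coins. Later work reached $0.5093$
(Shin and An~\cite{SA21}), $0.519$ (Gao et al.~\cite{GHHNYZ21}), and $0.5368$
(Blanc and Charikar~\cite{BC21}, whose algorithm, like ours, may name a
candidate more than once). Most recently, Farhadi and Hajiaghayi~\cite{FH26}
and Huang, Patton, Yang, and Zhao~\cite{HPYZ26} passed $0.556$, using potentials
that track the state of the selection process at every weight level. These
analyses all rest on the level-by-level view of Devanur et al.~\cite{DHKMY16}.
We do not compete with their ratios.

\textbf{Large Capacities.}
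When every advertiser can keep many impressions, Feldman et al.~\cite{FKMMP09}
achieve $1-1/e$ by charging each advertiser an exponentially weighted average
of its edge weights. Our prices are averages in the same spirit. Splitting an
impression into two halves recalls $2$-matching~\cite{KP00}, a connection noted
in~\cite{FHTZ22}. Bounding the optimum by prices plus surpluses is the usual
primal-dual argument~\cite{DJK13,EFFS21}.

\section{Preliminaries}
\label{sec:preliminaries}

An instance has advertisers $A$, impressions $I$, and weights $w_{i,a}\ge 0$,
where a missing edge has weight zero. The instance and the order of $I$ are
fixed before the algorithm flips any coin. On arrival, impression $i$ reveals
its weights and is assigned for good to one advertiser. Let $\MaxW_a$ be the
largest weight assigned to $a$ by the end, or zero if there is none. The
algorithm earns $\ALG=\sum_{a\in A}\MaxW_a$. It is \emph{$\Gamma$-competitive}
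if $\E[\ALG]\ge\Gamma\cdot\OPT$ on every instance, where $\OPT$ is the maximum
weight of a matching.

We add to $A$ a \emph{null advertiser} whose weights are all zero. This does not
change $\OPT$, and an impression assigned to it may be handed to any real
advertiser at no loss. Random variables are set in sans serif, and
$x^+=\max\{x,0\}$. We fix two constants
\begin{equation}
\label{eqn:constants}
  \kappa=\frac1{32}
  \quad\text{and}\quad
  \eta=\frac1{50},
  \qquad\text{which satisfy}\qquad
  (1-2\eta)\kappa=\frac{3\eta}{2}.
\end{equation}

\section{The \PricedGreedy Algorithm}
\label{sec:algorithm}

In \PricedGreedy (Algorithm~\ref{alg:main}), each impression makes two
\emph{offers}, one after the other. An offer goes to the advertiser whose weight
exceeds its price by the most, and that price is then updated. If the two offers
go to different advertisers, a random \emph{contest} decides which one receives
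the impression.

\begin{algorithm}[ht]
\caption{Greedy matching with prices and contests.}
\label{alg:main}
\DontPrintSemicolon
\SetKwProg{Fn}{function}{}{}
\Fn{\PricedGreedy}{
  Set $V_a,G_a,P_a\gets 0$ for all $a\in A$\;
  Flip a fair coin $\Coin_a$ for each $a\in A\cup\{\bot\}$, where $\bot\notin A$
    is a placeholder\;
  \For{\textnormal{each arriving impression $i$}}{
    \For{$k=1,2$}{
      Make an offer to $a=a_k\gets\argmax_{b\in A}\,(w_{i,b}-P_b)$,
        breaking ties in a fixed order\;
      $V_a\gets (V_a+w_{i,a})/2+\kappa G_a$\;
      $G_a\gets (w_{i,a}-V_a)^+$ \tcp*[r]{Uses the new $V_a$}
      $P_a\gets V_a-\eta G_a$\;
    }
    \lIf{$a_1\ne a_2$}{assign $i$ to the winner of $\Contest(a_1,a_2)$}
    \lElse{assign $i$ to $a_1$, and run $\Contest(a_1,\bot)$ twice, ignoring the results}
  }
}
\BlankLine
\Fn{$\Contest(a,b)$}{
  Call $\Coin_a$ and $\Coin_b$ \emph{old}, and flip one \emph{new} fair coin for
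    each of $a$ and $b$\;
  Pick one of these four coins uniformly at random\;
  \lIf{\textnormal{it is old}}{its owner wins on heads and loses on tails}
  \lElse{its owner loses on heads and wins on tails}
  Store the new coins as $\Coin_a$ and $\Coin_b$, and return the winner\;
}
\end{algorithm}

\begin{lemma}
\label{lem:deterministic}
The offers, the values of $V_a$, $G_a$, and $P_a$, and the participants in
every contest are determined by the instance and the arrival order.
\end{lemma}

\begin{proof}
The steps that compute them never read a coin or the result of a contest.
\end{proof}

\subsection{Variable Descriptions}

\begin{itemize}
  \itemsep0em
  \item The \emph{value} $V_a$ is a lower bound on the expected weight that $a$
    holds, as we prove below.
  \item The \emph{gap} $G_a\ge0$ is the amount by which the weight of the latest
    offer to $a$ exceeds $V_a$.
  \item The \emph{price} $P_a$ is the value, less a small discount for the gap.
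\end{itemize}
An offer from $i$ to $a$ has \emph{weight} $w_{i,a}$ and \emph{surplus}
$w_{i,a}-P_a$, using the price just before the offer. The null advertiser always
has $V_a=G_a=P_a=0$, so every offer has nonnegative surplus.

\subsection{Contests and Adaptive Assignments}
\label{subsec:contests}

Every offer to $a$ is accompanied by exactly one contest involving $a$, and if
$a$ wins that contest then it receives the impression. The contests against
$\bot$ are there only to make this true when $a_1=a_2$.

A coin takes part in at most two contests: as a new coin when it is flipped, and
as an old coin in its owner's next contest. The rules for old and new coins are
opposite. Hence \emph{if $a$ is in both contests, as the owner or as the owner's
opponent, then the side of the coin that would make $a$ win the later contest
would make $a$ lose the earlier one.}

\subsection{Intuition for Breaking the $1/2$ Barrier}

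With independent fair contests, an offer of weight $v$ would raise the value
from $V$ to $(V+v)/2$, and using values as prices would give the ratio $1/2$.
Shared coins make an advertiser slightly more likely to win right after a loss,
which is when it holds less. This is worth an extra $\kappa G_a$, but only if
another offer comes. The discount $\eta G_a$ makes either outcome useful. If
another offer comes, its bonus more than covers the discount. If none comes,
then later impressions declined $a$ even at a price below its value, which
strengthens our upper bound on $\OPT$.

\section{Analysis of the Competitive Ratio}
\label{sec:analysis}

We first derive the competitive ratio from two lemmas, each about a single
advertiser. We prove them in Sections~\ref{subsec:value}
and~\ref{subsec:potential}.

\subsection{Outline of the Main Proof}

\begin{lemma}
\label{lem:value}
At the end of the algorithm, $\E[\MaxW_a]\ge V_a$ for every $a\in A$.
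\end{lemma}

\begin{lemma}
\label{lem:potential}
Let $\Phi_a=(1-\eta)V_a+\eta G_a$. An offer to $a$ with surplus $d$ does not
decrease $P_a$, and it increases $\Phi_a$ by at least $d/2$.
\end{lemma}

\begin{theorem}
\label{thm:main}
\PricedGreedy satisfies $\E[\ALG]\ge\OPT/(2-\eta)=\frac{50}{99}\,\OPT$.
\end{theorem}

\begin{proof}
Let $V_a$, $P_a$, and $\Phi_a$ denote final values, and let
$d_{i,1},d_{i,2}\ge0$ be the surpluses of the two offers of impression~$i$.
Offers maximize surplus, and prices only rise from zero by
Lemma~\ref{lem:potential}. So $P_a\ge0$ and $d_{i,k}\ge w_{i,a}-P_a$ for all
$i$, $a$, and $k$. Averaging over $k$ gives
$w_{i,a}\le P_a+(d_{i,1}+d_{i,2})/2$. Summing this over the edges of an optimal
matching, we get
\[
  \OPT
  \le\sum_{a\in A}P_a+\sum_{i\in I}\frac{d_{i,1}+d_{i,2}}{2}
  \le\sum_{a\in A}(P_a+\Phi_a)
  =(2-\eta)\sum_{a\in A}V_a
  \le(2-\eta)\,\E[\ALG].
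\]
The second inequality is Lemma~\ref{lem:potential}, since each $\Phi_a$ starts
at zero, and the last is Lemma~\ref{lem:value}.
\end{proof}

\noindent
Each impression takes two passes over $A$ and at most two contests, so
Theorem~\ref{thm:intro} follows.

\subsection{Lower Bounding the Expected Weight of an Advertiser}
\label{subsec:value}

Fix $a\in A$. Let $v_1,\dots,v_m$ be the weights of the offers to $a$, in order,
and put $v_0=0$. By \emph{contest $j$} we mean the contest that accompanies the
$j$-th of these offers. Let $\M_j$ be the largest $v_k$ with $k\le j$ such that
$a$ wins contest $k$, or zero if there is none. Then $\MaxW_a\ge\M_m$. Write
$\mu_j=\E[\M_j]$, so that $\mu_0=0$, and define
\[
  F_j(x)=\frac{x+v_j}{2}+\kappa\,(v_{j-1}-x)^+ .
\]

\begin{lemma}
\label{lem:one_step}
For $1\le j\le m$, we have $\mu_j\ge F_j(\mu_{j-1})$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:deterministic}, the randomness consists of a fixed set of fair
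coins and one pick per contest, all independent. The result of a contest depends
only on its pick and on the coin picked. We use induction on $j$. The base case
is $\mu_1=v_1/2=F_1(0)$, so let $j\ge2$.

Let $\W$ be the indicator that $a$ wins contest $j$. Whether or not $a$ wins,
\[
  \M_j-\M_{j-1}\ge(v_j-\M_{j-1})\,\W .
\]
Let $c$ be one of the four coins of contest $j$. If picked, one side of $c$
makes $a$ win this contest and the other makes $a$ lose it. Let $\M_c^{\win}$
and $\M_c^{\lose}$ be the values of $\M_{j-1}$ when $c$ is set to these two
sides, with all other coins and picks unchanged, and let
$D_c=\E[\M_c^{\lose}-\M_c^{\win}]$. The two expectations average to $\mu_{j-1}$,
so $\E[\M_c^{\win}]=\mu_{j-1}-D_c/2$. The pick in contest $j$ has no effect on
$\M_{j-1}$. Conditioning on this pick and on the side of the coin picked gives
\begin{equation}
\label{eqn:step}
  \mu_j-\mu_{j-1}
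  \ge\sum_c\frac14\cdot\frac12\,\bigl(v_j-\E[\M_c^{\win}]\bigr)
  =\frac{v_j-\mu_{j-1}}{2}+\frac1{16}\sum_c D_c .
\end{equation}

Every $D_c$ is nonnegative. Indeed, $c$ can affect at most one earlier contest
of $a$, and there the side that makes $a$ win contest $j$ makes $a$ lose
(Section~\ref{subsec:contests}). Thus $\M_c^{\win}\le\M_c^{\lose}$.

Now let $c$ be the old coin of $a$, which was flipped in contest $j-1$. It is
picked there with probability $1/4$, independently of $\M_{j-2}$. In that event
$\M_c^{\win}=\M_{j-2}$ and $\M_c^{\lose}=\max\{\M_{j-2},v_{j-1}\}$, and
otherwise the two are equal. Therefore
\[
  D_c=\frac14\,\E\bigl[(v_{j-1}-\M_{j-2})^+\bigr]
  \ge\frac14\,(v_{j-1}-\mu_{j-2})^+
  \ge\frac12\,(v_{j-1}-\mu_{j-1})^+ .
\]
The first inequality is Jensen's. The second holds because
$\mu_{j-1}\ge(\mu_{j-2}+v_{j-1})/2$ by induction. Substituting
into~\eqref{eqn:step} proves the lemma, as $\kappa=1/32$.
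\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:value}]
Let $V^{(j)}$ be the value of $a$ after $j\ge0$ offers. Its gap at that point is
$(v_j-V^{(j)})^+$, so the update rule reads $V^{(j)}=F_j(V^{(j-1)})$. Each $F_j$
is increasing because $\kappa<1/2$. Starting from $\mu_0=V^{(0)}=0$,
Lemma~\ref{lem:one_step} and induction give
$\mu_j\ge F_j(\mu_{j-1})\ge F_j(V^{(j-1)})=V^{(j)}$.
Hence $\E[\MaxW_a]\ge\mu_m\ge V^{(m)}$.
\end{proof}

\subsection{Paying for the Surplus of Each Offer}
\label{subsec:potential}

\begin{proof}[Proof of Lemma~\ref{lem:potential}]
Drop the subscript $a$, and use primes for values after the offer. The offer has
weight $v=V-\eta G+d$, where $d,G\ge0$. The update rule gives
\[
  V'=V+\frac d2+\Bigl(\kappa-\frac\eta2\Bigr)G
  \qquad\text{and}\qquad
  G'=(v-V')^+=\Bigl(\frac d2-\Bigl(\kappa+\frac\eta2\Bigr)G\Bigr)^{+} .
\]
Since $\kappa\ge\eta/2$, we have $V'\ge V+d/2$ and $G'\le d/2$. Therefore
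$P'=V'-\eta G'\ge V\ge P$. Finally, using $G'\ge v-V'$ and
then~\eqref{eqn:constants},
\[
  \Phi'\ge(1-2\eta)V'+\eta v
  =(1-\eta)V+\frac d2+\Bigl((1-2\eta)\kappa-\frac\eta2\Bigr)G
  =\Phi+\frac d2 . \qedhere
\]
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

The theorem of Fahrbach and Zadimoghaddam follows from a one-step recurrence and
a linear potential. The ratio $50/99$ matches the $0.505$ that the
level-by-level analysis of~\cite{FHTZ22} obtains from the same selection rule.
Randomness enters our proof only through Lemma~\ref{lem:one_step}. Any rule that
satisfies this lemma with some $\kappa\in(0,1/2]$ gives the ratio
$(3+4\kappa)/(6+6\kappa)$, by taking $\eta=2\kappa/(3+4\kappa)$. We leave open
whether the larger ratios obtained from multiway selection can also be proved
without weight levels.

\end{document}
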